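# History-deterministic mean-payoff automata: two tokens, bounded regret and polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean-payoff automaton is history-deterministic if an optimal run can be built online on every infinite word. Boker and Lehtinen asked whether the 2-token game characterises this property. We prove that it does, for both the liminf and the limsup semantics. We also show that the property is decidable in polynomial time, with weights in binary. A history-deterministic automaton with n states has a resolver with n memory states and bounded total regret, and an equivalent deterministic automaton with at most n states. As a further consequence, bounded-regret determinisability of max-plus automata, previously known to be in EXPTIME, is P-complete. The main tool is a quantitative form of the 1-token ghost of Boker, Henzinger, Lehtinen and Prakash.

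## 1. Introduction

An automaton is *history-deterministic* (HD) if its nondeterminism can be resolved optimally without seeing the future of the input [HP06, Col09]. For quantitative automata, deciding this property is equivalent to best-value synthesis [FLW20, BL21].

### Previous results

- The 2-token game characterises history-determinism for Büchi automata [BK18], coBüchi automata [BKLS20] and all parity automata [LP25].
- Boker and Lehtinen [BL23] gave token-game characterisations for Inf, Sup, LimInf, LimSup and discounted-sum automata. They left the mean-payoff (limit-average) case open and singled it out as particularly interesting. To our knowledge, even decidability was unknown in this case.
- The classical decision method, determinisation, is unavailable. Mean-payoff automata cannot in general be determinised [CDH10], and their inclusion problem is undecidable [DDG+10].
- Hunter, Pérez and Raskin [HPR17] proved it undecidable whether the mean-payoff regret of online resolution is at most a threshold given in the input. They recovered decidability when the resolver's memory is fixed in advance.
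- For max-plus automata on finite words, regret exactly 0 is decidable in polynomial time [AKL10]. Filiot, Jecker, Lhote, Pérez and Raskin [FJL+17] showed that deciding regret at most a given R is EXPTIME-complete. They also showed that the existence of some finite R is decidable in EXPTIME.

### New results

Definitions are in Section 2.

**Theorem 1.** Let A be an automaton with n states and integer weights in [−W, W]. Under either mean-payoff semantics, the following are equivalent.

- (a) A is HD.
- (b) Eve wins the 2-token game on A.
- (c) For every ε > 0, Eve has an ε-winning strategy in the 2-token game on A.
- (d) A has a hereditary ghost.
- (e) A has a resolver with at most n memory states and regret at most 4Wn².
- (f) A has a resolver with finite regret.

In particular, history-determinism does not depend on which semantics is used.

**Theorem 2.** Deciding whether a mean-payoff automaton is HD is P-complete, with weights in binary. For an HD automaton, one can compute in polynomial time a resolver as in (e) and an equivalent deterministic automaton with at most n states.

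**Theorem 3.** Deciding whether a max-plus automaton is R-regret determinisable for some R is P-complete.

The memory bound in (e) is optimal up to a constant factor, and two tokens cannot be replaced by one (Section 6).

### Method and credit

Boker, Henzinger, Lehtinen and Prakash [BHLP24] call A′ a *1-token ghost* of A if the two are equivalent and Eve, moving in A′, can match a run of A while seeing each of its transitions one step late. They compose ghost strategies with other strategies to remove a one-step information advantage, and so relate history-determinism to fair simulation.

We show that winning the 2-token game yields a ghost *inside A itself*. This ghost loses only an additive constant and can be restarted at any time. Composing it with itself removes any finite lookahead at constant cost.

We then take a strategy that is optimal for *random* inputs. Suppose it loses heavily on some word read from one of its recurrent states. That word recurs with positive frequency, so finite lookahead improves the expected mean payoff. The ghost removes the lookahead, contradicting optimality. Thus average-case optimality, which can be computed by linear programming, gives a worst-case guarantee.

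Several other ingredients have precedents.

- The passage from two tokens to many is from [BK18].
- Restricting to a subautomaton in which Eve wins from everywhere parallels [LP25, Theorem 3.1].
- Restarts appear in the Joker games of [KS15, FJL+17].
- Lookahead is removed from Boolean 1-token games in [AJP24].

## 2. Definitions and standard facts

An *automaton* is a tuple A = (Σ, Q, ι, Δ) with a finite alphabet Σ, a finite set of states Q, an initial state ι and a finite set of transitions Δ ⊆ Q × Σ × ℤ × Q. As in [BL23], automata are *total*: every state has a transition on every letter. We put n = |Q|, and W ≥ 1 bounds the absolute values of the weights. Rational weights reduce to integers by scaling.

A *subautomaton* is obtained by deleting states and transitions. We require that it contain ι, be total, and have only reachable states.

For a run ρ, let ρ[t] be the total weight of its first t transitions. Fix one of the two semantics

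Val(ρ) = liminf ρ[t]/t or Val(ρ) = limsup ρ[t]/t.

The value A(w) of an infinite word w is the supremum of Val(ρ) over the runs ρ on w from ι.

**Resolvers.** Let r assign, to each word w in some set of infinite words, a run r(w) on w from a fixed state. We say that r has *lookahead m* if, for all t, the first t transitions of r(w) are determined by the first t + m letters of w.

A *resolver* is such a map that is defined on all infinite words, starts in ι and has lookahead 0.

- A is *HD* if some resolver satisfies Val(r(w)) = A(w) for all w.
- A resolver has *regret at most R* if r(w)[t] ≥ ρ[t] − R for all w, all t and all runs ρ on w from ι.
- A resolver has *k memory states* if it is implemented with a memory set of size k. The chosen transition and the next memory state must be functions of the current state of A, the current memory state and the letter.

**Token games.** In G_k(q; p₁,…,p_k), Eve has a token on q and Adam has tokens on p₁,…,p_k. Each round has three steps:

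1. Adam chooses a letter.
2. Eve moves her token along a transition on that letter.
3. Adam does the same with each of his tokens.

A strategy of Eve is *ε-winning* if her run η and Adam's runs ρ_i always satisfy Val(η) ≥ max_i Val(ρ_i) − ε. She *wins* if she has a 0-winning strategy. She *nearly wins* if she has an ε-winning strategy for every ε > 0. The *2-token game on A* is G₂(ι; ι, ι).

**Hereditary ghosts.** Let H be a subautomaton of A. A pair (h, p) is a pair of *companions* if some finite word leads from ι to h in H and from ι to p in A.

We call H a *hereditary ghost* of A if there is a constant C ≥ 0 with the following property. For all companions (h, p), Eve has a strategy in G₁(h; p) that uses only transitions of H and guarantees

η[t] ≥ ρ[t] − C for all t,

where η is her run and ρ is Adam's run in A. We refer to playing this strategy as *shadowing* ρ from h.

We use three standard facts.

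**(F1) Mean-payoff games** [EM79]. Consider a finite turn-based game with integer edge weights and a given starting position. Either Eve has a positional strategy ensuring that the liminf of the average weight is at least 0, or, for some δ > 0, Adam has a strategy ensuring that the limsup is at most −δ.

**(F2) Markov decision processes** [Put94, Chapter 9; PT87]. A finite Markov decision process with rational data has a deterministic stationary policy that maximises liminf (1/t)·E[reward in the first t steps] from every state, among all history-dependent policies. Such a policy can be computed in polynomial time by linear programming.

**(F3) Cycles.** Consider a graph with at most n² vertices and edge weights in [−2W, 2W]. The weights of the finite paths from a vertex are bounded above if and only if no positive cycle is reachable from it. In that case they are at most 2Wn², as one sees by deleting cycles. The condition can be tested in polynomial time. The symmetric statement holds for lower bounds.

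In Theorem 1, the implications (e) ⇒ (f) ⇒ (a) ⇒ (b) ⇒ (c) are immediate. Section 3 proves (c) ⇒ (d). Sections 4 and 5 prove (d) ⇒ (e) by an algorithm.

## 3. Two tokens give a hereditary ghost

**Proposition 4.** If Eve nearly wins G₂(ι; ι, ι), then A has a hereditary ghost.

*Proof.* We begin with three observations.

- **Composition.** If Eve nearly wins G_k(q; p₁,…,p_k) and G_l(p₁; s₁,…,s_l), then she nearly wins G_{k+l−1}(q; s₁,…,s_l, p₂,…,p_k). She moves an imaginary token from p₁ by the second strategy and treats it as one of Adam's tokens in the first. The errors add.
- **Dropping tokens.** An ε-winning position remains ε-winning when some of Adam's tokens are removed. Eve imagines that they move arbitrarily.
- **Continuing.** Every position reached after a round of a play consistent with an ε-winning strategy is ε-winning. This holds because Val ignores finite prefixes.

There are finitely many positions of G₁ and G₂. We can therefore fix ε₀ > 0 such that each of them that is ε₀-winning is nearly won.

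Write q ≽ p if Eve nearly wins G₁(q; p). By composition, ≽ is transitive. Call a state q *good* if Eve nearly wins G₂(q; q, q). Then ι is good, and every good state q satisfies q ≽ q. Call a transition from q to q′ on a letter a *good* if q′ is good and q′ ≽ s for every a-successor s of q.

**Claim.** If q is good, q ≽ p and 0 < ε ≤ ε₀, then Eve has an ε-winning strategy in G₁(q; p) that uses only good transitions.

By repeated composition, Eve has an ε-winning strategy in G_{n+3}(q; p, q,…,q). She plays it with the first token following Adam's actual token, and with the other n + 2 tokens copying her own transitions. This is ε-winning in G₁(q; p).

Suppose that in some round she moves from x to x′ on a. At that moment the n + 2 copying tokens are on x. In the larger game, Adam could now move two of them to x′ and use the rest to cover all a-successors of x. The resulting position is ε-winning. Dropping tokens and using the choice of ε₀, we find that x′ is good and that x′ ≽ s for every a-successor s of x. So her transition is good, which proves the claim.

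Let H consist of the states reachable from ι by good transitions, together with the good transitions leaving them. All its states are good. The claim with p = q shows that H is total, so H is a subautomaton.

Next, **all companions (h, p) satisfy h ≽ p.** We use induction on the word that leads to them. Initially ι ≽ ι. Suppose that h ≽ p, that h′ is an a-successor of h in H, and that p′ is an a-successor of p in A. Let h″ be Eve's reply to a under an ε₀-winning strategy in G₁(h; p). Adam may then move to p′, so h″ ≽ p′. The transition to h′ is good, so h′ ≽ h″. Hence h′ ≽ p′.

Finally, fix companions (h, p). Consider the mean-payoff game on the arena of G₁(h; p) in which Eve is restricted to H, and each round has weight equal to her transition's weight minus Adam's.

Suppose the second alternative of (F1) holds. Then, for some δ > 0, Adam can force η[t] ≤ ρ[t] − δt for all large t. This gives Val(η) ≤ Val(ρ) − δ under either semantics, contradicting the claim for ε < δ.

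So Eve has a positional strategy as in the first alternative. No negative cycle is reachable under it, since Adam could repeat such a cycle forever. By (F3), applied to the graph whose edges are whole rounds, the strategy guarantees η[t] − ρ[t] ≥ −2Wn² for all t. ∎

## 4. From random inputs to all inputs

### 4.1 Removing lookahead

**Lemma 5.** Let H be a hereditary ghost with constant C, and let h be a state of H. Let r assign runs from h with lookahead m ≥ 1. Then there is a map r′ on the same words, assigning runs of H from h with lookahead 0, such that

r′(w)[t] ≥ r(w)[t] − mC for all w and t.

*Proof.* The pair (h, h) is a pair of companions, so we can shadow r(w) from h. The first t transitions of the shadow depend only on the first t letters and the first t − 1 transitions of r(w). They are therefore determined by the first t + m − 1 letters. The shadow thus has lookahead m − 1 and loses at most C. Apply this step m times. ∎

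### 4.2 Classes and an optimal policy

Let B be any subautomaton of A. The following objects depend only on B and can be computed in polynomial time.

Let ∼ be the least equivalence relation on the states of B with this property:

(∗) If q ∼ q′, and s and s′ are a-successors in B of q and q′ respectively, then s ∼ s′.

Its equivalence classes, called simply *classes*, form a total deterministic transition system, the *quotient*. All states that B reaches from ι on a given word lie in one class.

A letter is *internal* at a class, and at the states of that class, if its transition in the quotient stays in the same strongly connected component. A word is *internal from q* if each of its letters is internal at the moment it is read, starting in the class of q. A class is *recurrent* if it has an internal letter. An internal letter always leads to a recurrent class.

Define a Markov decision process as follows.

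- Its states are the pairs (q, a) with a internal at q.
- An action at (q, a) is an a-transition of B from q. The reward is the weight of that transition.
- If the transition ends in q′, the next state is (q′, b), with b uniform among the letters internal at q′.

The quotient is deterministic. Hence, from a given starting state, **the distribution of the letter sequence does not depend on the policy.**

Let σ be an optimal policy as in (F2). It selects one transition for every state and internal letter. So it defines a unique *σ-run* from q on every word internal from q.

Consider the graph of the σ-transitions on the states of recurrent classes. Let K be the union of its bottom strongly connected components. The set K is closed under σ-transitions.

The set K also meets every recurrent class. Indeed, start in that class and follow σ-transitions into K. The class reached lies in the same component of the quotient, so some internal word leads back to the original class. The σ-run on that word stays in K.

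For p ∈ K and q ∼ p, we define two comparisons.

- q **exceeds** p if runs of B from q beat the σ-run from p by arbitrarily large amounts on finite internal words.
- q **matches** p if there are a constant c and a map r of lookahead 0, assigning runs of B from q to the infinite internal words, such that r(w)[t] ≥ κ[t] − c for all w and t. Here κ is the σ-run from p on w.

Every p ∈ K matches itself.

### 4.3 The key lemma

**Lemma 6.** Suppose that B contains a hereditary ghost H of A. If p belongs to both K and H, then p does not exceed p.

*Proof.* Let C be the constant of H, and suppose that p exceeds p. Choose an internal word v and a run π of B from p on v that beats the σ-run from p on v by at least 2C + 1. Put m = |v| ≥ 1.

*Step 1: an improvement that uses lookahead.* Let w be an infinite word internal from p, and let κ be its σ-run from p. Call a time i ≥ 0 a *candidate* if κ is in p after i letters and the next m letters spell v.

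Scan the candidates in increasing order. Open a *window* [i, i + m) at each candidate i that does not lie in an earlier window. Call the maximal intervals outside the windows *gaps*.

Build a run r(w) of H from p as follows. On each gap, start afresh and shadow the corresponding segment of κ. On each window, start afresh and shadow π.

These restarts are allowed. Since p is reachable in H, the current states of r(w) and κ are always companions. Moreover, at the start of a window κ is in p, where π begins.

Whether a window opens at time i is determined by the first i + m letters, so r has lookahead m. We compare r(w) with κ.

- On each complete window, r(w) gains at least C + 1.
- On each gap, or initial part of a gap, it loses at most C.
- On an incomplete window, it loses at most 2Wm.

Let N_t be the number of windows completed by time t. Up to that time there are at most N_t + 1 gaps and at most one incomplete window. Hence

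r(w)[t] ≥ κ[t] + N_t − C − 2Wm.

*Step 2: removing the lookahead.* Lemma 5 gives a map r′ of lookahead 0, with runs in H ⊆ B, such that

r′(w)[t] ≥ κ[t] + N_t − (m + 1)C − 2Wm.  (1)

Fix a letter a internal at p. Then r′ defines a history-dependent policy of the decision process from (p, a).

*Step 3: windows have positive frequency.* Put ℓ = n + m, and condition on the first jℓ letters, where j ≥ 1. The run κ stays in the bottom component containing p. So some internal word z of length less than n takes its current state back to p.

With probability at least |Σ|^(−ℓ), the next letters spell zv. In that event jℓ + |z| is a candidate, and it lies in a window that is completed by time (j + 1)ℓ. A window contains at most m candidates. Therefore

E[N_t] ≥ (⌊t/ℓ⌋ − 1) · |Σ|^(−ℓ) / m.

The word has the same distribution under r′ as under σ. Taking expectations in (1) gives

liminf E[r′(w)[t]]/t ≥ liminf E[κ[t]]/t + |Σ|^(−ℓ)/(mℓ).

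This contradicts the optimality of σ. ∎

## 5. The algorithm

The algorithm does not know a hereditary ghost. It repeatedly deletes parts of A that belong to no hereditary ghost, until the remainder can be compared with a deterministic automaton.

### 5.1 Testing the two comparisons

Let Γ be the graph whose vertices are the pairs (q, p) with p ∈ K and q ∼ p. Its edges are defined as follows. Let a be internal at p, and let the σ-transition from p on a have weight y and target p′. For each a-transition of B from q, with weight x and target q′, add an a-edge from (q, p) to (q′, p′) of weight x − y.

By (F3), q exceeds p exactly when a positive cycle of Γ is reachable from (q, p).

For matching, consider the game on Γ in which Adam chooses an internal letter and Eve chooses an edge with that label. Then q matches p exactly when Eve, starting from (q, p), can keep the accumulated weight above some fixed constant. We only need to solve this game in a special case.

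**Lemma 7.** Suppose that Γ has no positive cycle. Then the set X of vertices (q, p) such that q matches p is computable in polynomial time. So is a positional strategy τ of Eve that stays in X and under which every cycle has weight 0.

*Proof.* Let φ(v) be the maximum weight of a finite, possibly empty, path from v. It can be computed by the Bellman–Ford algorithm. The *slack* of an edge from v to v′ of weight d is the nonnegative integer φ(v) − φ(v′) − d. Call an edge *tight* if its slack is 0. A path from v to v′ has weight

φ(v) − φ(v′) − (its total slack).  (2)

Put X_{−1} = ∅. For j ≥ 0, let X_j be the greatest set Y with the following property: for every v ∈ Y and every letter a internal at v, some a-edge from v either is tight and ends in Y, or ends in X_{j−1}.

Each X_j is computed from X_{j−1} by iterated deletion, and depends monotonically on X_{j−1}. So the sequence increases and stabilises within n² steps, at a set X_∞.

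By induction on j, the set X_j contains every vertex from which Eve can guarantee at most j non-tight edges. Indeed, the set of these vertices has the property required of Y. From a vertex of X, Eve can bound the total slack, by (2), and hence the number of non-tight edges. So X ⊆ X_∞.

For v ∈ X_∞, let its *level* be the least j with v ∈ X_j. Let τ choose at v the edges provided by the definition of that X_j. Along τ-edges the level never increases, and it strictly decreases along non-tight ones. So every cycle of τ-edges is tight and has weight 0. By (F3), X_∞ ⊆ X. ∎

### 5.2 Safe pruning

Suppose that B contains a hereditary ghost H. Call (h, q) a pair of *B-companions* if some word leads from ι to h in H and to q in B. Such states are companions and satisfy h ∼ q. A set F of states of B is *H-closed* if q ∈ F implies h ∈ F for all B-companions (h, q).

**Lemma 8.** For each p ∈ K, the sets {q : q exceeds p} and {q : q matches p} are H-closed.

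*Proof.* Let (h, q) be B-companions with q ∼ p. Then h ∼ p. Shadowing turns any run of B from q into a run of H ⊆ B from h on the same word, with loss at most C. It also preserves lookahead 0. So both properties pass from q to h. ∎

For any set F of states of B, define the operation **Prune(F)** as follows. First compute the greatest relation ⊑ on the states of B such that q ⊑ q′ implies both of these conditions:

- If q ∈ F, then q′ ∈ F.
- For every letter a and every a-successor s of q, some a-successor s′ of q′ satisfies s ⊑ s′.

This is the ordinary simulation preorder with final states F, ignoring weights. It is computable in polynomial time.

Then delete every transition from q to s′ on a for which some a-successor s of q fails to satisfy s ⊑ s′.

**Lemma 9.**

1. If B contains a hereditary ghost H and F is H-closed, then Prune(F) deletes no transition of H.
2. If F is not a union of classes, then Prune(F) deletes at least one transition.

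*Proof.* (1) The relation {(q, h) : (h, q) are B-companions} satisfies both conditions, because F is H-closed and H is total. So it is contained in ⊑. Let H have an a-transition from h to h′, and let s be any a-successor of h in B. Since h is reachable in H, the pair (h′, s) is a pair of B-companions. Hence s ⊑ h′, and the transition is kept.

(2) Suppose that nothing is deleted. Then any two a-successors of the same state simulate each other.

Let q and q′ simulate each other, and let s and s′ be respective a-successors. Some a-successor s″ of q′ satisfies s ⊑ s″, and s″ ⊑ s′. So s ⊑ s′, and symmetrically s′ ⊑ s.

Mutual simulation is therefore an equivalence relation satisfying (∗), so it contains ∼. It also preserves membership in F. Thus F is a union of classes. ∎

### 5.3 The procedure

Start with B = A.

1. Repeatedly delete the states that are unreachable or lack a transition on some letter. (Deleting a state also deletes its incident transitions.) If ι has been deleted, **reject**. Otherwise compute the classes, σ, K and Γ.
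2. If some p ∈ K exceeds itself, delete p and return to step 1.
3. If some state exceeds some p ∈ K, apply Prune({q : q exceeds p}) and return to step 1.
4. Now Γ has no positive cycle, so Lemma 7 applies. If some state in the class of some p ∈ K does not match p, apply Prune({q : q matches p}) and return to step 1.
5. Build the deterministic automaton D described below. Give each edge of the synchronous product A × D its weight in A minus its weight in D. **Accept** if no positive cycle is reachable from the initial pair, and **reject** otherwise.

To build D, choose a representative of each class, taking it from K when the class is recurrent. The states of D are these representatives and the elements of K. The initial state is the representative of the class of ι. From a state d, on a letter a, the automaton D moves as follows.

- If a is internal at d, then d ∈ K, and D takes the σ-transition with its weight.
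- Otherwise D moves, with weight 0, to the representative of the successor class.

So D has at most n states and weights in [−W, W]. After any word, its state is in the same class as every state that B reaches on that word.

**Proposition 10.** The procedure runs in polynomial time. If it accepts, then D is equivalent to A, and a resolver as in Theorem 1(e) can be computed in polynomial time. If A has a hereditary ghost, then the procedure accepts.

*Proof.*

*Running time.* In step 3, the set passed to Prune is a nonempty subset of the class of p. It omits p, because step 2 did not apply. In step 4, the set contains p and omits another state of its class. By Lemma 9(2), every return to step 1 therefore follows the deletion of a state or a transition. There are at most |Q| + |Δ| returns, and each pass takes polynomial time.

*Two inequalities.* Suppose step 5 is reached. Then Γ has no positive cycle, and the strategy τ of Lemma 7 is defined on all of Γ.

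Define a resolver r that moves in B and keeps the current state d of D as its memory. In state q, on an internal letter, it follows τ at (q, d). On any other letter it takes a fixed transition of B.

A reachable cycle of B × D projects to a closed walk in the quotient. It therefore uses only internal letters and is a cycle of Γ. So its weight is at most 0, and exactly 0 if it is consistent with r. Write δ_w for the run of D on w. By (F3), for all w and t,

r(w)[t] ≥ δ_w[t] − 2Wn²,  (3)

β[t] ≤ δ_w[t] + 2Wn² for every run β of B on w from ι.  (4)

*Soundness.* If the procedure accepts, then (F3) gives ρ[t] ≤ δ_w[t] + 2Wn² for every run ρ of A on w from ι. Together with (3), this shows that r has regret at most 4Wn². It also shows that A(w) = Val(δ_w) = D(w), under either semantics.

*Completeness.* Let H be a hereditary ghost. We check that H ⊆ B holds throughout.

- Step 1 preserves H, because H is total and all its states are reachable within H.
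- Step 2 preserves H, by Lemma 6.
- Steps 3 and 4 preserve H, by Lemmas 8 and 9(1).

So ι is never deleted, and step 5 is reached. Every run ρ of A from ι is shadowed by a run of H ⊆ B. By (4), ρ[t] ≤ δ_w[t] + 2Wn² + C for all t. Hence A × D has no reachable positive cycle, and the procedure accepts. ∎

Proposition 10 gives (d) ⇒ (e), which **completes the proof of Theorem 1**. It follows that the procedure accepts exactly the HD automata. This proves Theorem 2 apart from hardness, which we establish next.

## 6. Lower bounds

In this section, weights are 0 unless stated otherwise.

**P-hardness.** We reduce from the value problem for monotone circuits of fan-in two, which is P-complete [Gol77]. The alphabet is {0, 1}. The states are the gates and inputs of the circuit, two states g₀ and g₁, and two sinks ⊤ and ⊥. The output gate is initial. The loops on ⊤ have weight 1.

- An OR gate may move to either of its arguments on any letter.
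- An AND gate moves on letter i to its argument number i.
- A true input moves to ⊤ on any letter.
- A false input may move to g₀ or g₁ on any letter.
- The state g_i moves to ⊤ on letter i, and to ⊥ on the other letter.

Every word has value 1, since a run can guess correctly at a false input.

If the circuit is true, a resolver can stay on true gates and reach ⊤. If it is false, then against any resolver the letters can be chosen to keep its run on false gates and then contradict its guess. So the automaton is HD if and only if the circuit is true. The reduction uses logarithmic space. This **completes the proof of Theorem 2**.

**Linear memory is necessary.** For m ≥ 2, take the alphabet ℤ/mℤ. The 3m + 1 states are the initial state s and states g_i, k_i, k′_i for i ∈ ℤ/mℤ.

- From s, any letter may lead to any g_i.
- From g_i, the letter i leads to s, and a letter y ≠ i leads to k_y.
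- From k_x, every letter leads to k′_x.
- From k′_x, the letter y leads to k_y. The weight is 1 if y ≠ x + 1.

Let y_j be the letter at position 2j, counting positions from 1. A run can earn weight only at a position 2j with j ≥ 2 and y_j ≠ y_{j−1} + 1. Once among the states k_x and k′_x, it earns 1 at every later such position.

Consider the resolver that chooses g_{j mod m} on its j-th visit to s. As long as it keeps returning to s, we have y_j = j mod m, so no run earns anything. It misses at most one unit when it enters some k_y, and none afterwards. Its regret is at most 1, so the automaton is HD.

Now take any resolver with fewer than m memory states. Play 0 whenever it is in s, and play i whenever it is in g_i. Its run has value 0. The sequence (y_j) is eventually periodic with period less than m, so every period contains an index j with y_j ≠ y_{j−1} + 1. A run that enters some k_y at position 2 therefore has positive value.

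Thus m memory states are necessary. In particular, an HD mean-payoff automaton need not have an equivalent deterministic subautomaton.

**One token is not enough.** The usual Büchi example (compare [BK18]) carries over. The initial state s may loop or move to f, on both a and b. The state f loops on a with weight 1 and moves to a sink on b.

Eve wins G₁(s; s) by entering f one round after Adam does. However, an optimal resolver must enter f on a^ω, say after a^t. It then obtains 0 on the word a^t b a^ω, whose value is 1.

## 7. Consequences

### 7.1 Inclusion, synthesis and regret

**Corollary 11.** Under either mean-payoff semantics, the following problems are decidable in polynomial time.

1. Given an arbitrary automaton A′ and an HD automaton A, is A′(w) ≤ A(w) for all w?
2. *(Best-value synthesis.)* Given a deterministic automaton S over input–output pairs, can outputs be chosen online so that every input sequence receives the best value that S allows for it? If so, a transducer with at most |S|² states suffices, where |S| is the number of states of S.
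3. *(Threshold 0 of the regret problem of [HPR17] against word strategies.)* Given A, is inf_r sup_w (A(w) − Val(r(w))) = 0, where r ranges over all resolvers?

*Proof.* (1) Compute the deterministic automaton D equivalent to A, and weight A′ × D by differences. A reachable positive cycle gives an ultimately periodic word w with A′(w) > D(w). If there is no such cycle, (F3) gives A′(w) ≤ D(w) for all w.

(2) As in [FLW20, BL21], erase the outputs from the transition labels of S. Strategies for choosing outputs give resolvers of the resulting automaton, and conversely. Apply Theorem 2. The transducer stores a state of the automaton and a memory state.

(3) The condition follows from Theorem 1(a) and implies Theorem 1(c). So it is equivalent to history-determinism. ∎

### 7.2 Proof of Theorem 3

A *max-plus automaton* N reads finite words. It has integer weights and sets of initial and final states, and it need not be total. Its domain is the set of words with an accepting run. For such a word u, the value N(u) is the maximum weight of an accepting run on u.

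An *R-regret strategy* chooses an initial state and then chooses transitions online. On every word u of the domain, its run must be accepting and have weight at least N(u) − R. By [FJL+17, Section 2], N is *R-regret determinisable* exactly when it has a finite-memory R-regret strategy.

The case of an empty domain is trivial. Otherwise, delete the states that lie on no accepting run; this does not affect the existence of such strategies. Let k be the number of remaining states, and let W ≥ 1 bound the absolute weights.

Build a total automaton A by adding to N a letter # and three states ι, ⊤ and ⊥.

- From ι, every letter may lead to any initial state of N, with weight 0.
- From each final state, # leads to ⊤ with weight 0.
- The state ⊤ loops on every letter with weight 0.
- Every state–letter pair that still has no transition receives one to ⊥, with weight −W. This includes the loops on ⊥.

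**Suppose A has a resolver with regret at most R.** Feed it a dummy first letter #, followed by a word u in the domain of N. On #u#^ω, some run has accumulated weight N(u) at all times after #u.

So the resolver must be in a final state after #u. Otherwise it would enter ⊥, and its weight would tend to −∞. Its weight after #u is also at least N(u) − R. We obtain an R-regret strategy for N, which has finite memory if the resolver does.

**Suppose N has an R-regret strategy.** Define a resolver of A that uses the first letter to move to the strategy's initial state. It follows the strategy as long as the subsequent input is a prefix of a word in the domain. Afterwards it moves arbitrarily.

Let ρ be any run of A from ι. The transition entering ⊥ and all later transitions have the least possible weight. So it suffices to bound the lead of ρ over the resolver at times t ≥ 1 when ρ is not in ⊥. There are two cases.

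- *The run ρ is in ⊤.* Then it read # after accepting a word of the domain. The resolver was also in a final state at that point, so it is in ⊤ too. The lead is at most R.
- *The run ρ is in a state of N.* Then it can be extended to a final state by fewer than k letters. On the extended word, the strategy is within R of the extended run. So the lead at time t is at most R + 2Wk.

The resolver therefore has finite regret.

By Theorem 1, N is R-regret determinisable for some R if and only if A is HD. In that case R = 4W(k + 3)² suffices. Theorem 2 now gives a polynomial-time algorithm.

For hardness, take the circuit automaton of Section 6 and make all its states final. Its R-regret strategies are exactly its resolvers with regret at most R. By Theorem 1, it is R-regret determinisable for some R if and only if the circuit is true. ∎
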